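# The Weyl law for the dissipative acoustic operator with arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkov proved a Weyl formula for the eigenvalues near the negative axis of the wave generator outside an obstacle, with boundary condition $\partial_\nu u=\gamma\,\partial_tu$, when $\gamma$ is smooth and $\min\gamma>1$. We remove both assumptions and count eigenvalues in any closed sector of the open left half-plane. For smooth $\gamma$ the optimal remainder $O(r^{d-2})$ persists with no further hypothesis if $d\ge4$, and generically if $d=2,3$. Under a generic condition, which includes Petkov's case, all large eigenvalues in the sector are real and semisimple. We also find the second Weyl term, and a different Weyl law for $\gamma\equiv1$.

## 1. Introduction

Let $d\ge2$ and $n=d-1$. Let $K\subset\mathbb R^d$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega$. Let $\nu$ be the unit normal pointing into $\Omega$, $S=d\nu$ the shape operator, and $H=\operatorname{tr}S$. Thus $H=n$ for the unit ball.

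For $0\le\gamma\in L^\infty(\Gamma)$ consider, on $H^1(\Omega)\times L^2(\Omega)$, the operator
$$G(u,v)=(v,\Delta u),\qquad D(G)=\{(u,v)\in H^1\times H^1:\ \Delta u\in L^2,\ \partial_\nu u=\gamma v\text{ on }\Gamma\}.$$
For $0\le\alpha<\pi/2$, let $N_\alpha(r)$ be the number of eigenvalues $\lambda$ of $G$, with algebraic multiplicity, such that $0<|\lambda|\le r$ and $|\arg(-\lambda)|\le\alpha$. In particular, $N_0$ counts the negative real eigenvalues. With $\omega_n$ the volume of the unit ball of $\mathbb R^n$, put
$$c_0(\gamma)=\frac{\omega_n}{(2\pi)^n}\int_\Gamma(\gamma^2-1)_+^{n/2}.$$

### Previous results

Suppose $\gamma$ is smooth and $\min\gamma>1$. Petkov [P1] showed that the eigenvalues lie either in a region $|\operatorname{Re}\lambda|\le C_\epsilon(1+|\operatorname{Im}\lambda|^{1/2+\epsilon})$ or within $O(|\lambda|^{-\infty})$ of the negative axis. For strictly convex $K$, only the second alternative occurs for large $|\lambda|$. In [P2] he proved that the counting function of the eigenvalues in
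$$\{|\operatorname{Im}\lambda|\le C_1(1+|\operatorname{Re}\lambda|)^{-2},\ \operatorname{Re}\lambda\le-C_0\}\tag{1}$$
is $c_0(\gamma)r^{d-1}+O(r^{d-2})$.

Later work treats Maxwell's equations with $\gamma\neq1$ everywhere [P3], and strictly convex obstacles in odd dimensions with $0<\gamma<1$. In the latter setting, [P4] counts eigenvalues and incoming resonances near the imaginary axis, and the preprint [P5] states that there are no eigenvalues.

All these Weyl formulas require $\gamma$ to be smooth and to avoid the value $1$. To my knowledge, no Weyl formula was known when $\gamma$ reaches or crosses $1$, and reality of the eigenvalues was known only for the ball with constant $\gamma$.

### New results

Fix any $\alpha\in[0,\pi/2)$.

**Theorem 1.** *Let $0\le\gamma\in L^\infty(\Gamma)$ be arbitrary.*

1. *We have $N_\alpha(r)=c_0(\gamma)r^{d-1}+o(r^{d-1})$.*
2. *If $\gamma\in C^\infty$, the remainder is $O(r^{d-2})$ for $d\ge4$ and $O(r\log^7r)$ for $d=3$.*
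3. *The number $N_\alpha(r)-N_0(r)$ of non-real eigenvalues is*
$$o(r)\ \ (d=2),\qquad O(r\log^7r)\ \ (d=3),\qquad O(r^{n/2}\log^{3n}r)\ \ (d\ge4).\tag{2}$$

The counting function of the set (1) lies between $N_0-O(1)$ and some $N_\alpha$. So all our asymptotic formulas hold for it too.

**Theorem 2.** *Assume one of the following:*

* **(a)** *$\gamma\in C^\infty$, and $H>0$ at every point where $\gamma=1$ and $d\gamma=0$;*
* **(b)** *$1\le\gamma\in L^\infty$, and $\{\gamma=1\}\cap\{H=0\}$ has measure zero.*

*Then all but finitely many eigenvalues with $|\arg(-\lambda)|\le\alpha$ are real and semisimple. If moreover $\gamma\in C^\infty$ and $d\ge3$, then*
$$N_\alpha(r)=c_0(\gamma)r^{d-1}+O(r^{d-2}).\tag{3}$$
*For $d=2$, (3) holds when $\gamma\in C^\infty$ and $1$ is a regular value of $\gamma$.*

A value that is not attained counts as regular. Condition (a) holds for every obstacle when $1$ is a regular value, and for every smooth $\gamma$ when $H>0$. Combined with [P1], Theorem 2 shows that for strictly convex $K$ and smooth $\gamma>1$, every eigenvalue outside some disc is real.

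**Theorem 3.** *Let $d\ge3$, let $\gamma\ge 0$ be smooth, and let $1$ be a regular value of $\gamma$. Suppose that the periodic points of the Hamiltonian flow of $|\xi|^2+1-\gamma^2$ have measure zero in its zero level set in $T^*\Gamma$. Then*
$$N_\alpha(r)=c_0(\gamma)r^{d-1}+c_1r^{d-2}+o(r^{d-2}),$$
$$c_1=-\frac{\omega_n}{2(2\pi)^n}\int_{\{\gamma>1\}}H\,\big((n-1)\gamma+\gamma^{-1}\big)(\gamma^2-1)^{n/2-1}.$$

**Theorem 4.** *Let $\gamma\equiv1$ and let $\{H=0\}$ have measure zero, as is the case when $\Gamma$ is real analytic. Then, with $H_-=\max(-H,0)$,*
$$N_\alpha(r)=\frac{\omega_n}{(2\pi)^n}\Big(\int_\Gamma H_-^{n/2}\Big)r^{n/2}+o(r^{n/2}).$$

Theorem 4 shows that (3) is false for $d=2$ without some hypothesis. I do not know whether the logarithm for $d=3$ can be removed when both (a) and (b) fail. No claim is made about sequences of eigenvalues whose arguments approach the imaginary axis.

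### Method

We compare $N_\alpha(r)$ with the number $\kappa(r)$ of nonpositive eigenvalues of a self-adjoint operator $T(r)$ on $\Gamma$. This follows Sjöstrand–Vodev [SV] and Petkov [P2]. Their argument needs all eigenvalue branches of $T(r)$ to cross zero in the same direction, and the estimate giving this in [P2] degenerates at $\gamma=1$.

The main new step is to construct a holomorphic trace class correction $W$, nonnegative on the real axis, such that $T+W$ is monotone for every $\gamma$. Carleman's formula for the relative determinant then bounds both the non-real eigenvalues and the crossings in the wrong direction. Comparing spectra through determinants is in the spirit of Markus–Matsaev [MM]. The role of $H$ parallels its role for Robin Laplacians with a large parameter [PP, KKR].

## 2. Reduction to the boundary

Throughout, $k=-\lambda$ has positive real part, and
$$\theta=\arg k,\qquad \varepsilon=\cos\theta,\qquad h=1/|k|.$$
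Let $D=-\Delta_\Gamma$, with eigenvalues $\mu_1\le\mu_2\le\cdots$. For functions on $\Gamma$, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Gamma)$. For a self-adjoint operator $P$, $\operatorname{neg}(P)$ is the number of its eigenvalues $\le0$.

### Multiplicities

We use the following facts from Gohberg–Sigal theory [GS]. Let $F$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point.

* The points where $F$ is not invertible are isolated. Each has a finite multiplicity $m_F(k)$, the total length of a canonical system of Jordan chains.
* We have $m_F(k)\ge\dim\ker F(k)$, with equality exactly when there is no chain of length two.
* Invertible holomorphic factors and invertible direct summands do not change the lengths of the chains.
* If $F_0$ is another such family and $F-F_0$ is holomorphic with trace class values, then $\det(FF_0^{-1})$ is meromorphic, of order $m_F(k)-m_{F_0}(k)$ at $k$.

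On $H^1(\Omega)$ put
$$q_k(u,\phi)=\int_\Omega(\nabla u\cdot\nabla\bar\phi+k^2u\bar\phi),\qquad \|u\|_k^2=\int_\Omega(|\nabla u|^2+|k|^2|u|^2).$$
Then
$$\operatorname{Re}\big(e^{-i\theta}q_k(u,u)\big)=\varepsilon\|u\|_k^2.\tag{4}$$
Let $L(k):H^1\to(H^1)^*$ be given by the form $q_k(u,\phi)-k\int_\Gamma\gamma u\bar\phi$. By (4) and compactness of the trace, $L(k)$ is Fredholm of index zero.

The equations $(G-\lambda)(u_j,v_j)=(u_{j-1},v_{j-1})$ are equivalent to $v_j=\lambda u_j+u_{j-1}$ together with
$$\Delta u_j=\lambda^2u_j+2\lambda u_{j-1}+u_{j-2},\qquad \partial_\nu u_j=\gamma(\lambda u_j+u_{j-1}).$$
These are the Jordan chain equations of $\lambda\mapsto L(-\lambda)$. Hence $m_L(k)$ is the algebraic multiplicity of $-k$ as an eigenvalue of $G$.

Next, $L(k)$ is invertible for small $k$ with $|\theta|\le\alpha$. To see this, let $\bar K\subset\{|x|<a\}$ and $b>a$. The trace and Poincaré inequalities on $\Omega\cap\{|x|<a\}$, followed by radial integration from $a$ to $b$, give
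$$\int_\Gamma|u|^2\le C_b\int_\Omega|\nabla u|^2+C\int_{\mathbb S^{d-1}}|u(b\omega)|^2d\omega,$$
with $C$ independent of $b$. The last integral is at most $2b^{1-d}\|u\|_{L^2(\Omega)}\|\nabla u\|_{L^2(\Omega)}$. Thus
$$|k|\int_\Gamma|u|^2\le(C_b|k|+Cb^{1-d})\|u\|_k^2.$$
Take $b$ large, then $|k|$ small, and use (4). It follows that the eigenvalues are isolated in $\operatorname{Re}\lambda<0$ and that $N_\alpha(r)$ is finite.

### The Dirichlet-to-Neumann map

For $f\in H^{1/2}(\Gamma)$, let $u\in H^1(\Omega)$ solve $(k^2-\Delta)u=0$ with trace $f$. Set $\mathcal M(k)f=-\partial_\nu u$. Then $(\mathcal M(k)f,g)=q_k(u,\tilde g)$ for every $H^1$ extension $\tilde g$ of $g$. The family $\mathcal M$ is holomorphic, and $\mathcal M(\bar k)=\mathcal M(k)^*$.

Put $\Lambda=\Lambda(k)=(k^2+D)^{1/2}$. For $\mu\ge0$,
$$\operatorname{Re}(k^2+\mu)^{1/2}\ge\varepsilon(|k|^2+\mu)^{1/2}.\tag{5}$$
This follows from $2(\operatorname{Re}\sqrt z)^2=|z|+\operatorname{Re}z$ and $|k^2+\mu|\ge|k|^2+\mu\cos2\theta$.

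Approximations of the following kind are usually obtained from a parametrix [V, P1]. We give a direct proof because we need the dependence on $\varepsilon$.

**Lemma 5.** *For $|k|>1$, the operator $R(k)=\mathcal M(k)-\Lambda(k)$ is bounded on $L^2(\Gamma)$ and holomorphic in $k$, and*
$$\|R(k)\|\le C(\varepsilon^{-2}+\varepsilon^{-4}h).\tag{6}$$
*In each fixed sector $|\theta|\le\alpha$, as $|k|\to\infty$,*
$$\|R(k)-Q(k)\|=O(h),\qquad Q(k)=\tfrac12H-\tfrac12\Lambda^{-1}\nabla^*S\nabla\Lambda^{-1}.\tag{7}$$

*Proof.* Use normal coordinates $y+t\nu(y)$, $0\le t\le t_0$, and let $\nabla$ be the gradient on $\Gamma$. In these coordinates the integrand of $q_k(v,w)$ is
$$\big(\partial_tv\,\partial_t\bar w+\langle(1+tS)^{-2}\nabla v,\nabla\bar w\rangle+k^2v\bar w\big)\det(1+tS).$$
Its Taylor terms of orders zero and one define forms on $(0,\infty)\times\Gamma$:
$$q^0(v,w)=\iint\big(\partial_tv\,\partial_t\bar w+\langle\nabla v,\nabla\bar w\rangle+k^2v\bar w\big),$$
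$$q^1(v,w)=\iint t\,\big(H(\partial_tv\,\partial_t\bar w+k^2v\bar w)+\langle(H-2S)\nabla v,\nabla\bar w\rangle\big).$$

Take smooth $f,g$ of norm one, and set $v=e^{-t\Lambda}f$ and $w=e^{-t\Lambda^*}g$. Write $|v|_k^2=|\partial_tv|^2+|\nabla v|^2+|k|^2|v|^2$. By (5) and the spectral theorem,
$$\iint t|v|_k^2\le C\varepsilon^{-2},\qquad\iint t^2|v|_k^2\le C\varepsilon^{-3}h,\tag{8}$$
and likewise for $w$. Integration by parts gives $q^0(v,\phi)=(\Lambda f,\phi|_{t=0})$.

Let $\chi(t)$ be a cutoff equal to $1$ near $0$ and supported in $[0,t_0)$. The integrand of $q_k(\chi v,\chi w)-q^0(v,w)-q^1(v,w)$ is $O(t^2|v|_k|w|_k)$. Hence
$$q_k(\chi v,\chi w)=(\Lambda f,g)+q^1(v,w)+O(\varepsilon^{-3}h).$$

For $\phi\in H_0^1(\Omega)$ we have $q^0(v,\chi\phi)=0$. The integrand of $q_k(\chi v,\phi)-q^0(v,\chi\phi)$ is $O(t|v|_k|\phi|_k)$ and is supported in $t<t_0$. The same reasoning applies to $w$, so
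$$|q_k(\chi v,\phi)|+|q_k(\phi,\chi w)|\le C\varepsilon^{-3/2}h^{1/2}\|\phi\|_k.$$
The exact solution with trace $f$ is $\chi v+\phi_0$ with $\phi_0\in H_0^1$, and (4) gives $\|\phi_0\|_k\le C\varepsilon^{-5/2}h^{1/2}$. Since $(\mathcal Mf,g)=q_k(\chi v+\phi_0,\chi w)$, we obtain
$$(Rf,g)=q^1(v,w)+O(\varepsilon^{-4}h).$$
With (8), this proves (6). Holomorphy follows from local boundedness and the holomorphy of $(R(k)f,g)$.

For (7), note that
$$q^1(v,w)=\int_0^\infty t\,(Y_1v,w)\,dt,\qquad Y_1=\Lambda H\Lambda+k^2H+\nabla^*(H-2S)\nabla,$$
$$(Qf,g)=\int_0^\infty t\,\partial_t^2(Qv,w)\,dt=\int_0^\infty t\,(Y_2v,w)\,dt,\qquad Y_2=\Lambda^2Q+2\Lambda Q\Lambda+Q\Lambda^2.$$
Uniformly for $|\theta|\le\alpha$, the operator $h\Lambda=(e^{2i\theta}+h^2D)^{1/2}$ is an elliptic semiclassical pseudodifferential operator of order one. Both operators $\Lambda^{-1}Y_j\Lambda^{-1}$ have order zero and principal symbol
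$$2H-\frac{2\langle S\xi,\xi\rangle}{e^{2i\theta}+|\xi|^2}.$$
Their difference therefore has norm $O(h)$. By (8),
$$|q^1(v,w)-(Qf,g)|\le Ch\int_0^\infty t\,\|\Lambda v\|\,\|\Lambda^*w\|\,dt\le Ch.\qquad\square$$

For $|k|>1$ define
$$T(k)=\frac{\mathcal M(k)}k-\gamma=\frac{\Lambda(k)}k-\gamma+\frac{R(k)}k:\ H^1(\Gamma)\to L^2(\Gamma).$$
This is a holomorphic Fredholm family of index zero.

Split $H^1(\Omega)$ into $H^1_0(\Omega)$ and the range of a fixed extension operator. The $H_0^1$ block of $L(k)$ is invertible, and its Schur complement is $\mathcal M(k)-k\gamma:H^{1/2}\to H^{-1/2}$. By Lemma 5 and ellipticity of $\Lambda$, the Jordan chains of this complement lie in $H^1(\Gamma)$. Consequently $T$ at $k$ and $G$ at $-k$ have the same algebraic and geometric multiplicities.

For real $r>1$, $T(r)$ is self-adjoint and bounded below, with compact resolvent. Put
$$\kappa(r)=\operatorname{neg}T(r).$$

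**Lemma 6.** *The function $N_0-\kappa$ is nondecreasing on $(1,\infty)$. Suppose that for all $r$ in an open interval, $(T'(r)f,f)<0$ for every nonzero $f\in\ker T(r)$. Then on that interval $m_T(r)=\dim\ker T(r)$, and $N_0-\kappa$ is constant.*

*Proof.* The ordered eigenvalues of $T(r)$ are continuous. Hence $\kappa$ is locally constant where $T$ is invertible. At each of the remaining, isolated, points,
$$\kappa(r+0)\le\kappa(r)\le\kappa(r-0)+\dim\ker T(r).\tag{9}$$
The right-continuous function $N_0$ jumps there by $m_T(r)\ge\dim\ker T(r)$. This proves the first claim.

A chain of length two satisfies $Tf_0=0$ and $Tf_1+T'f_0=0$, so $(T'f_0,f_0)=0$. The hypothesis excludes this. By first order perturbation theory, it also makes every eigenvalue branch through zero cross with negative derivative. So equality holds throughout (9). $\square$

### Imaginary parts

For a holomorphic family with $F(\bar k)=F(k)^*$, define, in the sense of quadratic forms,
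$$\mathcal IF(k)=-\frac{\operatorname{Im}F(k)}{\sin\theta}\quad(\theta\ne0),\qquad \mathcal IF(k)=-kF'(k)\quad(\theta=0).$$
This is even and continuous in $\theta$. It vanishes for constant $F$. Also $\mathcal I(1/k)=h$ and $\mathcal I(-k)=1/h$.

Fix $\alpha<\alpha'<\pi/2$. Cauchy's estimate for $F'$ gives, for $|\theta|\le\alpha$,
$$\|\mathcal IF(k)\|\le C\sup\{\|F(z)\|:\ |k|/2\le|z|\le2|k|,\ |\arg z|\le\alpha'\}.\tag{10}$$

For $\mu\ge0$ write
$$s=h^2\mu,\qquad\beta=(k^2+\mu)^{1/2}/k,\qquad e(s)=s(1+s)^{-1/2}.$$
The function $e$ is increasing. We have $\operatorname{Re}\beta>0$ and $\beta^2=1+se^{-2i\theta}$. By (5), $\varepsilon(1+s)^{1/2}\le|\beta|\le(1+s)^{1/2}$. Using $\operatorname{Im}\beta^2=2\operatorname{Re}\beta\operatorname{Im}\beta$ and $|\beta-1|=s/|\beta+1|$, we get
$$\mathcal I\beta\ge\varepsilon\,e(s),\qquad \tfrac12e(s)\le|\beta-1|\le\varepsilon^{-1}e(s).\tag{11}$$
Similarly, $\operatorname{Re}(k\beta)\operatorname{Im}(k\beta)=\operatorname{Re}k\operatorname{Im}k$. With (5), this gives
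$$\mathcal I(k\beta-k)\ge\frac{1-(1+s)^{-1/2}}h\ge\frac{s}{2h(1+s)}.\tag{12}$$

## 3. Comparison of $N_\alpha$ and $\kappa$ for arbitrary damping

**Proposition 7.** *For every $0\le\gamma\in L^\infty(\Gamma)$ and $r\ge2$,*
$$-C\le N_0(r)-\kappa(r)\le N_\alpha(r)-\kappa(r),$$
*and the last quantity satisfies the bounds (2).*

The displayed inequalities follow from Lemma 6. We prove the bounds (2) in four steps.

### Step 1. A monotone comparison family

Write $\ell=\log|k|$. For a large $r_0\ge e^{18}$, let
$$\mathcal U=\{k:\ \operatorname{Re}k>0,\ |k|>r_0,\ \cos\theta>1/(2\ell^2)\}.$$
By (6), there is a constant $M>0$, independent of $r_0$, such that
$$\|\mathcal I(R/k)\|\le M\ell^4h\quad\text{in }\mathcal U.\tag{13}$$
For $|\theta|\ge\pi/4$ this is immediate, and for $|\theta|\le\pi/4$ we use (10).

With positive constants $A_0,B_0$ to be chosen, set
$$a=\frac{A_0(\log k)^4}{k},\qquad b=B_0k(\log k)^6,\qquad w(k,\mu)=a\,(1+\mu/b)^{-d}.$$
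We claim that $A_0$, $B_0$ and $r_0$ can be chosen so that
$$\mathcal I(\beta+w)\ge2M\ell^4h\qquad(k\in\mathcal U,\ \mu\ge0).\tag{14}$$

It suffices to take $\theta>0$. Since $0\le\arg\log k\le\theta/\ell$, we have
$$-\theta\le\arg a\le-\theta/2,\qquad \theta\le\arg b\le4\theta/3<2\pi/3.$$
Moreover, $|a|/(A_0\ell^4h)$ and $|b|h/(B_0\ell^6)$ lie in $[1,2]$. Put $\tau=\mu/|b|$ and $z=1+\mu/b$. Then $(1+\tau)/2\le|z|\le1+\tau$ and $-\arg b\le\arg z\le0$. Hence
$$|w|\le2^d|a|(1+\tau)^{-d},\qquad|\mathcal Iw|\le C_dA_0\ell^4h.\tag{15}$$

Suppose first that $\tau\le\tau_0:=1/(12d)$. Then $|\arg z|\le3\tau\theta$, so $-\theta\le\arg w\le-\theta/4$. Also $|w|\ge|a|/2$. Therefore $\mathcal Iw\ge|a|/8$. Since $\mathcal I\beta\ge0$, the choice $A_0=16M$ gives (14) in this case.

Now suppose that $\tau\ge\tau_0$. Then $s\ge s_0:=\tau_0B_0\ell^6h$. Provided $s_0\le1$, (11) gives
$$\mathcal I\beta\ge\frac1{2\ell^2}\cdot\frac{s_0}2=\frac{\tau_0B_0}4\,\ell^4h.$$
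Choose $B_0$ with $\tau_0B_0/4\ge2M+C_dA_0$. Then choose $r_0$ so that $s_0\le1$ and $|b|\ge1$ in $\mathcal U$. This proves (14).

Let $W(k)=w(k,D)$ and $T_0=T+W$. Since $\#\{\mu_j\le t\}\le C(1+t)^{n/2}$, the family $W$ is holomorphic in $\mathcal U$ with trace class values. By (13) and (14),
$$\mathcal IT_0(k)\ge M\ell^4h.$$
This has two consequences.

* For non-real $k\in\mathcal U$, the operator $T_0(k)$ is injective and has index zero. So it is invertible, and
$$\|T_0(k)^{-1}\|_{L^2\to L^2}\le(M\ell^4h|\sin\theta|)^{-1}.\tag{16}$$
* For real $r>r_0$ we have $T_0'(r)<0$. Put $\kappa_0=\operatorname{neg}T_0$. The proof of Lemma 6 gives
$$\sum_{r_1<k\le r_2}m_{T_0}(k)=\kappa_0(r_2)-\kappa_0(r_1)\qquad(r_0<r_1<r_2).\tag{17}$$

Finally, $W(r)\ge0$ for real $r$, so
$$\kappa_0(r)\le\kappa(r).\tag{18}$$

### Step 2. The determinant

The function
$$\mathfrak d(k)=\det(TT_0^{-1})=\det(1-WT_0^{-1})$$
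is meromorphic in $\mathcal U$ and not identically zero. Its order at $k$ is $m_T(k)-m_{T_0}(k)$, and all its poles are real.

By (15) and (16), the $j$-th singular value of $WT_0^{-1}$ is at most $C|\theta|^{-1}(1+\mu_j/|b|)^{-d}$. Using $\log(1+x)\le\sqrt x$ and $d>n$, we obtain
$$\log|\mathfrak d(k)|\le C|\theta|^{-1/2}\sum_j(1+\mu_j/|b|)^{-d/2}\le C|\theta|^{-1/2}|k|^{n/2}\ell^{3n}.\tag{19}$$

### Step 3. Carleman's formula

For $\operatorname{Re}\zeta\ge0$ and $|\zeta|\ge\rho_0$, with $\rho_0$ large, put
$$\psi(\zeta)=\exp(\omega+1/\omega),\qquad\omega=\log\zeta.$$
Then $\psi'\neq0$, and
$$\log|\psi|=(1+|\omega|^{-2})\log|\zeta|,\qquad\arg\psi=(1-|\omega|^{-2})\arg\zeta.$$
Thus $|\zeta|\le|\psi|\le2|\zeta|$ and $\cos\arg\psi\ge|\omega|^{-2}$, so $\psi$ takes values in $\mathcal U$. It is real exactly on the real axis, where it is increasing.

For large $k$, the equation $\omega+1/\omega=\log k$ has a solution $\omega=\log k+O(1/\ell)$. Hence every large $k$ with $|\arg k|\le\alpha$ has the form
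$$k=\psi(\zeta),\qquad \rho_0<|\zeta|\le|k|,\quad|\arg\zeta|\le\alpha'.\tag{20}$$

Let $\Phi=\mathfrak d\circ\psi$, and choose $\rho_0$ so that $\Phi$ has no zero or pole on $|\zeta|=\rho_0$. Carleman's formula for meromorphic functions [GO, Ch. 1] states that, as $\rho\to\infty$,
$$\begin{aligned}\sum_{\rho_0<|\zeta|\le\rho}\operatorname{ord}_\zeta\Phi\,\Big(\frac1{|\zeta|}-\frac{|\zeta|}{\rho^2}\Big)\cos\arg\zeta
={}&\frac1{\pi\rho}\int_{-\pi/2}^{\pi/2}\log|\Phi(\rho e^{iy})|\cos y\,dy\\
&+\frac1{2\pi}\int_{\rho_0}^\rho\Big(\frac1{t^2}-\frac1{\rho^2}\Big)\log|\Phi(it)\Phi(-it)|\,dt+O(1).\end{aligned}$$
The sum runs over the right half-plane, and poles have negative order. Put
$$Z(t)=\sum_{\rho_0<|\zeta|\le t}\operatorname{ord}_\zeta\Phi\,\cos\arg\zeta.$$
The left side of Carleman's formula equals $\int_{\rho_0}^\rho Z(t)(t^{-2}+\rho^{-2})\,dt$. We bound the right side using (19) and the integrability of $|y|^{-1/2}$. This gives
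$$\int_{\rho_0}^\rho Z(t)(t^{-2}+\rho^{-2})\,dt\le CJ(\rho),\qquad
J(\rho)=\begin{cases}1,&n=1,\\ \log^7\rho,&n=2,\\ \rho^{n/2-1}\log^{3n}\rho,&n\ge3.\end{cases}\tag{21}$$

### Step 4. A lower bound for $Z$

By (17), the real points contribute $N_0(\psi(t))-\kappa_0(\psi(t))$ plus a constant to $Z(t)$. By (18), Lemma 6 and $\psi(t)\ge t$, this contribution is at least $N_0(t)-\kappa(t)-C$.

All non-real points contribute nonnegatively. By (20), their total contribution is at least $\cos\alpha'\,(N_\alpha(t)-N_0(t))-C$.

The functions $N_0-\kappa$ and $N_\alpha-N_0$ are both nondecreasing. So, for a suitable constant $C'$, the function $X=N_\alpha-\kappa+C'$ is nonnegative and nondecreasing on $[\rho_0,\infty)$, and
$$Z(t)\ge\cos\alpha'\,X(t)-C.$$
Now (21) yields $\int_{\rho_0}^\rho X(t)t^{-2}dt\le CJ(\rho)$. Therefore
$$X(r)\le2r\int_r^{2r}X(t)t^{-2}dt\le CrJ(2r).$$
This is (2) for $n\ge2$. For $n=1$ the integral $\int_{\rho_0}^\infty X(t)t^{-2}dt$ converges, so the middle expression is $o(r)$. Proposition 7 is proved. $\square$

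## 4. Reality and semisimplicity

**Proposition 8.** *Under hypothesis (a) or (b) of Theorem 2, all large eigenvalues with $|\arg(-\lambda)|\le\alpha$ are real and semisimple, and $N_\alpha(r)-\kappa(r)$ is constant for large $r$.*

*Proof.* Call a pair $(k,f)$ *bad* if $|\theta|\le\alpha$, $\|f\|=1$, $T(k)f=0$, and either $k$ is non-real, or $k$ is real and $(T'(k)f,f)\ge0$. By Lemma 6, it suffices to exclude a sequence of bad pairs with $h\to0$. Every bad pair satisfies
$$(\mathcal IT\,f,f)\le0,\qquad(\mathcal I(kT)f,f)\le0.\tag{22}$$

Put
$$V=\gamma-1,\qquad B=\Lambda/k-1,\qquad E=e(h^2D),\qquad\eta(f)=\big(h^2D(1+h^2D)^{-1}f,f\big).$$
Since $s=s/(1+s)+e(s)^2$, (11) gives
$$\|h\nabla f\|^2\le\eta(f)+4\|Bf\|^2,\qquad \eta(f)\le(Ef,f)\le\|h\nabla f\|^2.\tag{23}$$
The equation $T(k)f=0$ reads
$$Bf=Vf-Rf/k=Vf+O_{L^2}(h).\tag{24}$$
By (5) and (7), for $z$ in the region appearing in (10),
$$\big|((R(z)-H/2)f,g)\big|\le C\big(h\|f\|\|g\|+\eta(f)^{1/2}\eta(g)^{1/2}\big).\tag{25}$$

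**Case (a).** By (6), (10) and (11), $\mathcal IT\ge\cos\alpha\,E-Ch$. So (22) gives $(Ef,f)\le Ch$. Then (11) and the Cauchy–Schwarz inequality give
$$|(Bf,g)|\le Ch^{1/2}\|h\nabla g\|\qquad(g\in H^1(\Gamma)).\tag{26}$$
By (24), $\|Bf\|\le C$ and $\|Bf\|^2=(Bf,Vf)+O(h)$. Hence (23) and (26) give
$$\|h\nabla f\|^2\le Ch+Ch^{1/2}(\|h\nabla f\|+h),\qquad\text{so}\qquad\|h\nabla f\|\le Ch^{1/2}.$$

We now show that $f$ concentrates where $V$ and $\nabla V$ both vanish. Put $\delta=h^{2/3}$ and $\varphi=V(V^2+\delta^2)^{-1/2}$. Then $|\varphi|\le1$ and $|\nabla\varphi|\le C/\delta$. Pair (24) with $\varphi f$ and use (26):
$$\int V\varphi|f|^2\le Ch^{1/2}(h^{1/2}+h/\delta)+Ch\le Ch^{5/6}.$$
We have $V\varphi\ge0$ everywhere, and $V\varphi\ge\delta/2$ where $|V|>\delta$. Thus
$$\int_{|V|>\delta}|f|^2\le Ch^{1/6}.$$
Next, integration by parts gives
$$\int\frac{\delta^2|\nabla V|^2}{(V^2+\delta^2)^{3/2}}|f|^2=\int\langle\nabla\varphi,\nabla V\rangle|f|^2=-\int\varphi\operatorname{div}(|f|^2\nabla V)\le Ch^{-1/2}.$$
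Therefore
$$\int_{|V|\le\delta}|\nabla V|^2|f|^2\le C\delta h^{-1/2}=Ch^{1/6}.$$
Together these bounds show that $\int(V^2+|\nabla V|^2)|f|^2\to0$.

By (a) and compactness, $H+C(V^2+|\nabla V|^2)$ is strictly positive on $\Gamma$ for some $C$. Hence $(Hf,f)\ge c>0$ for small $h$.

By (25) and $\eta(f)\le Ch$, the scalar function $z\mapsto((R(z)-H/2)f,f)/z$ is $O(h^2)$ in the region of (10). Since $\mathcal I(\Lambda/k)\ge0$, we conclude that
$$(\mathcal IT\,f,f)\ge\tfrac12h(Hf,f)-Ch^2>0$$
for small $h$. This contradicts (22).

**Case (b).** Now $V\ge0$ and $kT=(\Lambda-k)-kV+R$. By (22), (12), (25) and (10),
$$0\ge\frac{\eta(f)}{2h}+\frac{(Vf,f)}h-C(h+\eta(f)).$$
Thus $\eta(f)+(Vf,f)\le Ch^2$. In particular $\|Vf\|\le Ch$, so $\|Bf\|\le Ch$ by (24). By (23), $f$ is bounded in $H^1(\Gamma)$.

Pair the equation $kT(k)f=0$ with $Hf$:
$$\tfrac12\|Hf\|^2=-k(Bf,Hf)+k(Vf,Hf)-((R-H/2)f,Hf).$$
Each term on the right is $O(h)$. For the first we use $|(Bf,g)|\le Ch^2\|\nabla f\|\|\nabla g\|$, for the second $|(Vf,Hf)|\le C(Vf,f)$, and for the third (25).

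By Rellich's theorem, a subsequence of the functions $f$ converges in $L^2$ to a unit vector $f_\infty$ with $\int(V+H^2)|f_\infty|^2=0$. This contradicts (b). $\square$

## 5. Asymptotics of $\kappa$ and proofs of the theorems

Now $h=1/r$ and $A=(1+h^2D)^{1/2}$. By Lemma 5,
$$T(r)=A-\gamma+hQ(r)+O(h^2)=A-\gamma+O(h),\tag{27}$$
with errors in the $L^2$ operator norm.

We use three known semiclassical results on a closed $n$-dimensional manifold. In (W0) and (W2), $P_h$ is a self-adjoint classical $h$-pseudodifferential operator of positive order. Its principal symbol $p$ is positive and elliptic for large $|\xi|$, and $p_1$ is its subprincipal symbol.

**(W0)** If $\{p=0\}$ has measure zero, then $\operatorname{neg}P_h=(2\pi h)^{-n}(\operatorname{vol}\{p\le0\}+o(1))$. See [DS, Ch. 9].

**(W1)** Let $U$ be smooth and real. If $n\ge2$, or if $0$ is a regular value of $U$, then, uniformly for $t$ near $0$,
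$$\operatorname{neg}(h^2D+U-t)=\frac{\omega_n}{(2\pi h)^n}\int(t-U)_+^{n/2}+O(h^{1-n}).$$
That no nondegeneracy is needed for $n\ge2$ is due to Ivrii [I1, Ch. 4], [I2, §2.1]. See also [Z, Theorem 1.2] for the Euclidean case.

**(W2)** If $dp\ne0$ on $\{p=0\}$, and the periodic points of the Hamiltonian flow have measure zero in that hypersurface, then
$$\operatorname{neg}P_h=(2\pi h)^{-n}\Big(\operatorname{vol}\{p\le0\}-h\int p_1\,\delta(p)\,dx\,d\xi+o(h)\Big).$$
See [PR], [DS, Ch. 11] and [I1, Ch. 4].

### Bounded damping

We prove that, for $0\le\gamma\in L^\infty$,
$$\kappa(r)=c_0(\gamma)r^n+o(r^n).\tag{28}$$
Fix $m>\|\gamma\|_\infty$ and $0<\delta<1/4$. Let $\tilde\gamma$ be smooth with $0\le\tilde\gamma\le m$. Put $\sigma=\gamma-\tilde\gamma$ and $\Pi=\mathbf 1_{[0,m/\delta]}(A)$. Then
$$|(\sigma f,f)|\le2\|\sigma\Pi f\|\|f\|+m\|(1-\Pi)f\|^2\le2\|\sigma\Pi f\|\|f\|+\delta(Af,f).$$

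The standard bound on the spectral function of $D$ gives $\Pi(x,x)\le C_\delta h^{-n}$. So the Hilbert–Schmidt norm satisfies $\|\sigma\Pi\|_{HS}^2\le C_\delta h^{-n}\|\sigma\|^2$. Hence $\|\sigma\Pi f\|\le\delta\|f\|$ on a subspace of codimension at most $C'_\delta h^{-n}\|\sigma\|^2$.

On this subspace, for small $h$, (27) and $A\ge1$ give
$$(1-4\delta)A-\tilde\gamma\le T(r)\le(1+4\delta)A-\tilde\gamma.$$
By min–max and (W0), every limit point of $r^{-n}\kappa(r)$ lies between
$$c_0\Big(\frac{\tilde\gamma}{1+4\delta}\Big)-C_\delta'\|\sigma\|^2\qquad\text{and}\qquad c_0\Big(\frac{\tilde\gamma}{1-4\delta}\Big)+C_\delta'\|\sigma\|^2.$$
Let $\tilde\gamma\to\gamma$ in $L^2$, and then let $\delta\to0$. This proves (28).

### Smooth damping

Let $\gamma\ge0$ be smooth. Assume either that $n\ge2$, or that $n=1$ and $1$ is a regular value of $\gamma$. We prove that
$$\kappa(r)=c_0(\gamma)r^n+O(r^{n-1}).\tag{29}$$

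Put $P=h^2D+1-\gamma^2$. Let $Y$ be a semiclassical quantization of $(\sqrt{1+|\xi|^2}+\gamma)^{1/2}$. It is elliptic of order $1/2$, hence an isomorphism $H^1\to H^{1/2}$ for small $h$. The operators $Y^*(A-\gamma)Y$ and $P$ have the same principal symbol. By (27) and $A^2=P+\gamma^2$,
$$|(T(r)Yf,Yf)-(Pf,f)|\le Ch\|Af\|^2\le Ch\big((Pf,f)+C\|f\|^2\big).$$
Min–max now gives
$$\operatorname{neg}(P+C'h)\le\kappa(r)\le\operatorname{neg}(P-C'h).$$
Under our assumptions, $t\mapsto\int(t+\gamma^2-1)_+^{n/2}$ is Lipschitz near $0$. So (W1) gives (29).

**Proof of Theorem 1.** Part 3 follows from Proposition 7. Parts 1 and 2 follow from Proposition 7 with (28) and (29) respectively, because $r^{n/2}\log^{3n}r=o(r^{n-1})$ for $n\ge3$. $\square$

**Proof of Theorem 2.** Combine Proposition 8 with (29). $\square$

**Proof of Theorem 3.** Hypothesis (a) holds, so $N_\alpha=\kappa+O(1)$. The subprincipal symbol of $h^2D$ vanishes, and hence so does that of $A$. Thus $A-\gamma+hQ$ has symbols
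$$p=\sqrt{1+|\xi|^2}-\gamma,\qquad p_1=\frac H2-\frac{\langle S\xi,\xi\rangle}{2(1+|\xi|^2)}.$$
Since $1$ is a regular value of $\gamma$, we have $dp\ne0$ on $\{p=0\}$. On this hypersurface the flow of $p$ is a time change of the flow of $|\xi|^2+1-\gamma^2$.

For each $\delta>0$ and small $h$, (27) places $T(r)$ between the operators $A-\gamma+h(Q\pm\delta)$. Apply (W2) to both and let $\delta\to0$. This gives the two-term formula with
$$c_1=-(2\pi)^{-n}\int p_1\,\delta(p)\,dx\,d\xi.$$

Over a point where $\gamma>1$, the fibre of $\{p=0\}$ is the sphere $|\xi|^2=\gamma^2-1$. Its mass for the measure $\delta(p)\,d\xi$ is $n\omega_n\gamma(\gamma^2-1)^{n/2-1}$. The mean of $p_1$ over it is
$$\frac H2\Big(1-\frac{\gamma^2-1}{n\gamma^2}\Big).$$
Multiplying these and integrating over $\{\gamma>1\}$ gives the stated value of $c_1$. $\square$

**Proof of Theorem 4.** Hypothesis (b) holds, so again $N_\alpha=\kappa+O(1)$. The computation of $\kappa$ is an exterior analogue of [KKR, Theorem 1.1].

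Put $F=(r^2+D)^{1/2}-r$, so that $rT(r)=F+R(r)$. We have $\eta(f)\le2h(Ff,f)$. So for fixed $\delta\in(0,1)$ and large $r$, (25) gives
$$(1-\delta)F+H/2-\delta\le rT(r)\le(1+\delta)F+H/2+\delta.$$
Since $F\le D/(2r)$, it follows that
$$\kappa(r)\ge\operatorname{neg}\big((1+\delta)D/r+H+2\delta\big).$$

For the opposite bound, let $\Pi=\mathbf 1_{[0,br]}(D)$ with $b$ a large constant. For large $r$, we have $F\ge(1-\delta)D/(2r)$ on the range of $\Pi$, and $F\ge b/3$ on its orthogonal complement. Also
$$H/2\ge\Pi(H/2-\delta)\Pi-C_\delta(1-\Pi),$$
with $C_\delta$ independent of $b$. Choose $b$ so that $(1-\delta)b/3>C_\delta+\delta$. Then $rT(r)$ is bounded below by a block diagonal operator whose block on the range of $1-\Pi$ is positive. Min–max gives
$$\kappa(r)\le\operatorname{neg}\big((1-\delta)^2D/r+H-4\delta\big).$$
Apply (W0) to both bounds, with semiclassical parameter $r^{-1/2}$, and let $\delta\to0$. $\square$
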